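\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Cp}{Cap}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title[Representability with a Hopf action]{Representability of relatively free affine algebras with a Hopf action, over a Noetherian ring}
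\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Kemer and Belov, a relatively free affine PI-algebra over a commutative Noetherian ring $C$ embeds into an algebra which is finite over a commutative Noetherian ring. For algebras with a finite group grading or a semisimple Hopf action, this has been known over fields of characteristic~0.

We determine the exact range of the theorem. If $H$ is a finite projective Hopf algebra over $C$, then all relatively free affine PI $H$-module algebras admit such an embedding if and only if $H$ is separable. In that case they also satisfy the ascending chain condition on T-ideals. This covers gradings by any finite group in any characteristic. On the other hand, Kemer's theorem fails for every nonsemisimple finite dimensional Hopf algebra, even in characteristic~0.

In the appendix we treat algebras with involution, including characteristic~2.
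\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to decide for which finite Hopf algebras $H$ the representability theorem for relatively free affine PI-algebras holds in the category of $H$-module algebras. The answer is Theorem~\ref{main}. Our proof does not use the theorem for ordinary algebras, nor the solution of Specht's problem, and it yields both for affine algebras.

As in Kemer's work, one has to find elements of a given T-ideal which absorb characteristic coefficients. We do this with the following tools.

\begin{itemize}
\item We study arbitrary $C$-submodules of the free algebra, calling them \emph{closed} when they are cut out by linear conditions in a representation. A closed submodule remains closed after adjoining a linearly recurrent family with suitable leading terms (Lemma~\ref{extend}). Hence absorption is needed only for leading terms.
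\item We represent the free algebra in truncated path algebras, whose vertices correspond to rings of eigenvalues rather than to matrix blocks (\S\ref{std}). Blocks related by the Frobenius map, or by the action of $H$, then lie at the same vertex.
\item We absorb characteristic coefficients using formal linear combinations of substitutions, which behave as though only the arrows between distinct vertices were being changed (Theorem~\ref{absorb}). This takes the place of the hiking procedure of \cite{BRV2,BRV3}.
\end{itemize}

Throughout, $C$ is a commutative Noetherian ring, and $H$ is a Hopf $C$-algebra with counit $\varepsilon$, finitely generated and projective as a $C$-module. Unadorned tensor products are over $C$. An \textbf{$H$-algebra} is an associative unital $H$-module algebra. The free $H$-algebra on $x=(x_1,\dots,x_d)$ is the tensor algebra $R$ of $V=Hx_1\oplus\dots\oplus Hx_d\cong H^d$, and $R^+$ is the ideal generated by $V$. We write $f(g)$ for the result of substituting a $d$-tuple $g$ into $f\in R$.

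A \textbf{left T-ideal} is a left ideal $I$ of $R$ such that $f(g)\in I$ for all $f\in I$ and $g\in(R^+)^d$. It is a \textbf{T-ideal} if it is also two-sided and $H$-stable, and then $R/I$ is a \textbf{relatively free affine} $H$-algebra. Since only substitutions without constant term are required, this covers varieties without 1 as well, by adjoining a unit. \textbf{PI} means satisfying an ordinary monic polynomial identity. Our references for PI-theory are \cite{KKR,Row}.

\subsection{Representability}

Following \cite{BRV3}, a $C$-algebra is \textbf{weakly representable} if it embeds into an algebra which is a finite module over a commutative Noetherian $C$-algebra. The starting point is this result.

\begin{thm}[\cite{Kem,Bel,BRV3}]\label{old}
For $H=C$, all relatively free affine PI-algebras are weakly representable.
\end{thm}

Kemer \cite{Kem} proved it over infinite fields, and Belov \cite{Bel} in general. Kanel-Belov, Rowen and Vishne \cite{BRV3} gave another proof, based on the ascending chain condition (ACC) for T-ideals \cite{BRV2}.

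Over fields of characteristic~0, representability and the ACC were extended to finite group gradings by Aljadeff and Kanel-Belov \cite{AB} and, for abelian groups, by Sviridova \cite{Sv1}. They were extended to involutions by Sviridova \cite{Sv2}, and to semisimple Hopf algebras by Karasik \cite{Kar}. In positive characteristic, the appendix of \cite{BRV3} outlines an argument for involutions and leaves the graded case unfinished. The graded identities of a \emph{finite} algebra over a finite field were recently shown to be finitely based \cite{BCD}.

Recall that $H$ is \textbf{separable} over $C$ precisely when $H/\fm H$ is semisimple for each maximal ideal $\fm$ of $C$; see \cite[Theorem~II.7.1]{DI} and \cite[\S2.2]{Mo}.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $H$ is separable over $C$.
\item Every relatively free affine PI $H$-algebra is weakly representable.
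\item Every relatively free PI $H$-algebra on one generator is weakly representable.
\end{enumerate}
When these hold, the embedding in {\rm(2)} can be chosen $H$-equivariant. If moreover $C$ is a field, its target can be chosen finite dimensional over an extension field.
\end{thm}

\begin{thm}\label{acc}
If $H$ is separable, then every relatively free affine PI $H$-algebra satisfies the ACC on left T-ideals. If $H/\fm H$ is not semisimple for some maximal ideal $\fm$ of positive residue characteristic, then the ACC on T-ideals fails in some relatively free PI $H$-algebra on one generator.
\end{thm}

We do not decide the ACC for nonsemisimple $H$ over a field of characteristic~0.

For a finite group $G$, the dual of $CG$ is always separable, whereas $CG$ is separable just when $|G|$ is invertible in $C$. Hence:

\begin{cor}
For every finite group $G$, relatively free affine $G$-graded PI-algebras over $C$ are weakly representable and satisfy the ACC on graded T-ideals. For actions of $G$ by automorphisms, each of these two statements holds if and only if $|G|$ is invertible in $C$.
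\end{cor}

We also obtain the precise scope of Kemer's finite dimensionality theorem.

\begin{cor}\label{fd}
Let $C$ be an infinite field. Every affine PI $H$-algebra has the same $H$-identities as some $H$-algebra finite dimensional over an extension field, if and only if $H$ is semisimple.
\end{cor}

\subsection{Overview of the proof of Theorem~\ref{main}}

Let $H$ be separable, and let $I$ be a T-ideal with PI quotient. The theorems of Braun and Lewin lead to a representation $\pi$ with $\ker\pi\subseteq I$. In particular $I\cap\ker\pi$ is closed. We show that a representation with the latter property can be replaced by one defined over fields of smaller transcendence degree, or over a proper quotient of $C$. Eventually no representation is left, and $I$ is closed. This occupies \S\S\ref{prelim}--\ref{concl}. Separability is used only to lift invariant idempotents. The counterexamples for nonseparable $H$ are in \S\ref{nonsep}, which can be read independently.

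The use of Zariski closures, quivers and Frobenius twists in this problem is due to Belov, Rowen and Vishne \cite{Bel,BRV1,BRV2,BRV3}. The finite differences of \S\ref{second} are a form of the quasi-linearization used there. The absorption formula of \S\ref{third} is that of Razmyslov and Schelter.

\section{Preliminaries to the proof of Theorems~\ref{main} and~\ref{acc}}\label{prelim}

Until the end of \S\ref{concl} we assume that $H$ is separable.

\begin{lem}\label{lift}
Let $B\to B'$ be a surjection of $H$-algebras with nilpotent kernel. Any complete system of orthogonal invariant idempotents of $B'$ lifts to such a system in $B$.
\end{lem}
\begin{proof}
By separability, $\varepsilon:H\to C$ splits as a map of $H$-modules. So $B^H\to (B')^H$ is onto, and its kernel is nilpotent.
\end{proof}

\subsection{The underlying approach}

\begin{defn}
Let $Y$ be a commutative affine $C$-algebra. A \textbf{representation} over $Y$ is a $C$-algebra homomorphism $\pi:R\to W$, not necessarily equivariant, to a $Y$-algebra $W$ which is finite as a module. A map $\lambda:R\to N$ to a finite $Y$-module is \textbf{regular} over $Y$ if $\lambda=\ell\pi$ for such a $\pi$ and a $Y$-linear map $\ell:W\to N$. A $C$-submodule of $R$ is \textbf{closed} if it is the kernel of a regular map.
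\end{defn}

We may always take $Y$ to be a polynomial ring. Finite intersections of closed submodules are closed.

For any $C$-algebra $W$, the convolution algebra $W\up=\Hom_C(H,W)$ is an $H$-algebra under $(h\phi)(h')=\phi(h'h)$. Any homomorphism $\pi:R\to W$ factors through the equivariant homomorphism
\[
\pi\up:R\to W\up,\qquad \pi\up(f)(h)=\pi(hf).
\]
The kernel of $\pi\up$ is the largest $H$-stable ideal contained in $\ker\pi$.

\begin{lem}\label{closedrep}
If an $H$-stable ideal $I$ is closed, then it is the kernel of an equivariant representation.
\end{lem}
\begin{proof}
Write $I=\ker\ell\pi$ with $W=Y\pi(R)$. Then $Y\pi(I)$ is an ideal of $W$ contained in $\ker\ell$. So $I$ is the kernel of $\bar\pi:R\to W/Y\pi(I)$, and also of $\bar\pi\up$.
\end{proof}

\begin{defn}
Let $T=C[t_1,\dots,t_r]$ be a polynomial ring. A $C$-linear map $\Phi:T^s\to R$ is \textbf{recurrent} if the following holds for every $Y$ and every $\lambda$ regular over $Y$. There are monic polynomials $q_i\in Y[t_i]$ such that the $Y$-linear extension of $\lambda\Phi$ vanishes on $\fk(Y\otimes T^s)$, where $\fk=(q_1,\dots,q_r)$.
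\end{defn}

\begin{lem}[Extension Lemma]\label{extend}
Let $B\subseteq R$ be closed, let $\Phi:T^s\to R$ be recurrent, and let $\mu:R\to N_1$ be regular over $T$. Suppose that $\mu(B)=0$, that $\mu\Phi$ is $T$-linear, and that $\Phi(\ker\mu\Phi)\subseteq B$. Then $B+\Phi(T^s)$ is closed.
\end{lem}
\begin{proof}
Write $B=\ker\lambda$, where $\lambda:R\to N$ is regular over a polynomial ring $Y$, and take $\fk$ as in the definition. Put $M=\mu\Phi(T^s)$. The map $\lambda\Phi$ factors through $M$. This gives a $Y$-linear map $\ell:Y\otimes M\to N$ which kills $\fk(Y\otimes M)$. By the Artin--Rees lemma over $Y\otimes T$, for some $n$ we have
\[
\fk^n(Y\otimes N_1)\cap(Y\otimes M)\subseteq\fk(Y\otimes M).
\]
Let $N'$ be the quotient of $N\oplus\bigl((Y\otimes N_1)/\fk^n(Y\otimes N_1)\bigr)$ by all pairs $(\ell(u),u)$ with $u\in Y\otimes M$. By the choice of $n$, the map $N\to N'$ is injective.

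The map $\lambda':R\to N'$ given by $f\mapsto(\lambda(f),1\otimes\mu(f))$ vanishes on $B+\Phi(T^s)$. It is regular over $Y$. Indeed, if $\mu$ factors through a representation in $W_1$, then $(Y\otimes W_1)/\fk^n(Y\otimes W_1)$ is finite over $Y$.

Suppose $\lambda'(f)=0$ and $\mu(f)\in M$. After subtracting an element of $\Phi(T^s)$ from $f$ we have $\mu(f)=0$, and then $\lambda(f)=0$. Thus $B+\Phi(T^s)=\ker\lambda'\cap\mu^{-1}(M)$, which is closed.
\end{proof}

Next we define the parameter of our induction. For a prime $\fq$ of $C$, define an ordinal by $o(\fq)=\sup\{o(\fq')+1:\fq'\supsetneq\fq\}$. Let $D$ be a commutative $C$-algebra which is a domain, of finite transcendence degree over $C/\fq$, where $\fq=\ker(C\to D)$. Its \textbf{rank} is
\[
\rk D=\bigl(o(\fq),\ \trdeg_{C/\fq}D\bigr).
\]
Ranks are well ordered lexicographically, and a proper prime quotient of $D$ has smaller rank. The rank of a representation $R\to W$ over $Y$ is the maximum of $\rk Y/\fp$ for $\fp$ in the support of $W$.

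\subsection{Rings of eigenvalues}

In the rest of this section, $L$ is an algebraically closed field which is a $C$-algebra, and a \textbf{module} is a finite dimensional $L\otimes R$-module. For a module $U$, let $\cO(U)$ be the integral closure in $L$ of the $C$-algebra generated by all eigenvalues on $U$ of elements of $R$.

We use Shirshov's theorem \cite[Chapter~2]{KKR} in the following form. For a given number of generators and a given PI-degree there is a finite set of words such that, over any commutative ring, an algebra in which these words are integral is a finite module. Taking the characteristic coefficients of these words on $U$, we get an affine subalgebra $Y\subseteq\cO(U)$ for which the $Y$-span of $R$ in $\End U$ is a finite $Y$-module. In particular, \emph{$\cO(U)$ is the integral closure of an affine $C$-algebra}.

\begin{lem}\label{finite}
Let $\Lambda$ be an Artinian local $C$-algebra with residue field $L$, and let $\pi:R\to W$ be a homomorphism to a finite $\Lambda$-algebra. Let $Y\to\Lambda$ be a homomorphism from a commutative affine $C$-algebra, and let $\bar Y$ be its image in $L$. Suppose that $\cO(U)$ is integral over $\bar Y$ for every composition factor $U$ of the left $\Lambda\otimes R$-module $W$. Then $R\to Y\pi(R)$ is a representation over $Y$, and the kernel of $Y\to L$ acts nilpotently on $Y\pi(R)$.
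\end{lem}
\begin{proof}
Given $a\in R$, some monic polynomial over $Y$ kills $a$ on every composition factor. A power of it kills $\pi(a)$. Now apply Shirshov's theorem. The last assertion holds since the maximal ideal of $\Lambda$ is nilpotent.
\end{proof}

Put $H_L^*=\Hom_C(H,L)$. For a module $U$, given by $\pi:R\to\End U$, let $U\up$ be the module $U\otimes_LH_L^*$ given by $\pi\up$. The next lemma is close to the orbit relation of Skryabin and Van Oystaeyen \cite{SV}.

\begin{lem}\label{orbit}
If $U$ is simple, then $\cO(U')=\cO(U)$ for every composition factor $U'$ of $U\up$.
\end{lem}
\begin{proof}
With $Y\subseteq\cO(U)$ as above, $\pi\up(R)$ lies in the finite $Y$-algebra $(Y\pi(R))\up$. Hence $\cO(U')\subseteq\cO(U)$.

Let $n=\dim H_L^*$. The functor $\uparrow$ is exact and multiplies dimensions by $n$, and $U$ is a quotient of $U\up$. Moreover $U^{\uparrow\uparrow}\cong(U\up)^n$, because $H^*_L\otimes_LH^*_L$ is a free $H_L^*$-module of rank $n$.

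Let $\phi(M)$ be the total dimension of those composition factors $U_1$ of $M$ for which $\cO(U_1)\subseteq\cO(U')$. By the first paragraph, $\phi(U_1\up)\ge n\phi(U_1)$ for every simple $U_1$. Sum this over the composition factors of $U\up$. The two sums are equal, so equality holds for each factor, in particular for $U$. Thus $n\phi(U)=\phi(U\up)>0$, which means that $\cO(U)\subseteq\cO(U')$.
\end{proof}

\subsection{The Zariski closure}

For a module $M$, let $\bar R_M$ be the Zariski closure of the image of $R$ in $\End_LM$. It is a subring. In characteristic $p$, let $U^{(p^a)}$, for $a\in\Z$, denote the $L\otimes_\Z R$-module obtained from $U$ by raising all matrix entries to the power $p^a$. Call two simple modules \textbf{twists} of each other if they are isomorphic or, in characteristic $p$, if one is isomorphic to some $U^{(p^a)}$, where $U$ is the other. Twists have the same ring $\cO$. For the following facts compare \cite{BRV1}.

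\begin{lem}\label{zar}
\begin{enumerate}
\item Let $M$ be a direct sum of simple modules, grouped into classes of twists as $M=\bigoplus M_i$. Then $\bar R_M=\prod\bar R_{M_i}$.
\item If $U$ is simple and some eigenvalue on $U$ is neither $0$ nor a root of unity, then $\bar R_U=\End U$.
\item For any module $M$, the ring $\bar R_M$ contains a complete system of orthogonal idempotents $\tilde e_\cO$, indexed by the rings $\cO=\cO(U)$ of the composition factors $U$ of $M$. Here $\tilde e_\cO$ acts on such a $U$ as $1$ if $\cO(U)=\cO$, and as $0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
A closed subgroup of a vector group is the zero set of the additive polynomials vanishing on it; cf.~\cite[\S20]{Hum}. These are linear forms in characteristic~0, and sums of $p^a$-th powers of linear forms in characteristic $p$. So in (1) and (2), an additive polynomial restricts on $R$ to a sum of matrix coefficients of twists of the summands. The matrix coefficients of nonisomorphic simple $L\otimes_\Z R$-modules are linearly independent. This proves (1). It also proves (2), since an isomorphism $U^{(p^a)}\cong U$ with $a\ne0$ would put all characteristic coefficients in a finite field.

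For (3), let $M'$ be the sum of the composition factors of $M$. The map $\bar R_M\to\bar R_{M'}$ has nilpotent kernel, and it is onto because the image of an algebraic group is closed. Now lift the idempotents provided by (1).
\end{proof}

\begin{lem}\label{tensor}
Let the multiplicative monoid $R$ act diagonally on a tensor product $U_1\otimes_L\dots\otimes_LU_n$ of simple modules, and let $Q\neq 0$ be a subquotient. Then each $\cO(U_i)$ is integral over the $C$-algebra generated by the eigenvalues on $Q$ of the elements of $R$.
\end{lem}
\begin{proof}
Suppose not. Then there is a valuation $v$ of $L$ which is nonnegative on that algebra, and there is $a\in R$ having an eigenvalue of negative value on some $U=U_i$. Choose a nonconstant monic $q\in\Z[t]$ which does not vanish on the residue of any $v$-integral eigenvalue of $a$ on $U_1,\dots,U_n$. Put $b=q(a)$. All eigenvalues of $b$ on the $U_j$ have value $\le0$, and $v(\det b|_U)<0$. The same inequality holds for every twist of $U$. So we may assume that each $U_j$ which is a twist of $U$ is isomorphic to $U$ or to some $U^{(p^e)}$ with $e>0$.

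By Lemma~\ref{zar}, the closure of $R$ in $\prod\End U_j$ is a product $\bar R_1\times\bar R_2$. Here $\bar R_1$ belongs to the twists of $U$, and is parametrized polynomially by $\End U$. This closure acts on $Q$. The function $s\mapsto\det(s,1)|_Q$ on $\End U$ is polynomial and multiplicative, and takes the values $0$ at $0$ and $1$ at $1$. It is therefore $\det^m$ for some $m\ge1$. Hence $\det b|_Q$ is $(\det b|_U)^m$ times a product of eigenvalues of $b$ on the other factors. So $v(\det b|_Q)<0$, a contradiction.
\end{proof}

\section{Standard representations}\label{std}

\subsection{The path algebra}

We start from the following data:
\begin{itemize}
\item an Artinian local $C$-algebra $(\Lambda,\fm)$, whose residue field $L$ is algebraically closed and of finite transcendence degree over the image of $C$;
\item a finite dimensional $H$-algebra $S=\prod_iS_i$ over $L$, with an equivariant surjection $L\otimes R\to S$, such that all simple $S_i$-modules have the same ring of eigenvalues $\cO_i$, and the $\cO_i$ are distinct;
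\item an integer $N\ge2$.
\end{itemize}
We call the indices $i$ \textbf{vertices}. Let $\cF$ be the $\Lambda$-algebra freely generated by $R$ and a complete system of orthogonal idempotents $e_i$, which we declare to be invariant. Thus $\cF$ is a path algebra, with a copy $e_iVe_j$ of $\Lambda\otimes V$ as its arrows between $i$ and $j$. There is an equivariant map $\cF\to S$ sending $e_i$ to the unit of $S_i$. Let $\fJ$ be its kernel, and put
\[
W=\cF/\fJ^N,\qquad J=\fJ/\fJ^N.
\]
Since $\cF$ is affine over $\Lambda$ and $\fJ$ has finite colength, $W$ is finite over $\Lambda$.

\begin{defn}
The map $\pi:R\to W$ is a \textbf{standard representation}, of rank $\rk L$. For a finite set $\Pi$ of these, $\ker\Pi$ denotes the intersection of their kernels.
\end{defn}

By Lemma~\ref{finite}, $\ker\Pi$ is closed.

\begin{lem}\label{dominate}
For every representation $\pi_0$ there is a finite set $\Pi$ of standard representations, of rank at most that of $\pi_0$, with $\ker\Pi\subseteq\ker\pi_0$.
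\end{lem}
\begin{proof}
Let $\pi_0:R\to W_0$ be defined over $Y$. By primary decomposition, for large $n$ the algebra $W_0$ embeds into the product of the algebras $W_0\otimes_YY_\fp/\fp^nY_\fp$, over its associated primes $\fp$. Each $Y_\fp/\fp^nY_\fp$ has a faithfully flat Artinian local extension $\Lambda$ whose residue field is the algebraic closure of its own \cite[$0_{\rm III}$, 10.3.1]{EGA}. After extending scalars and applying $\uparrow$, it suffices to treat an equivariant surjection $\Lambda\otimes R\to W_1$ with $W_1$ finite over $\Lambda$.

Let $\cO_i$ be the distinct rings $\cO(U)$ of the simple $W_1$-modules $U$. Let $\mathfrak a_i$ be the common annihilator in $W_1$ of the modules $U\up$ with $\cO(U)=\cO_i$. This ideal is $H$-stable. By Lemma~\ref{orbit}, all simple modules of $S_i=W_1/\mathfrak a_i$ have the ring $\cO_i$. So the $\mathfrak a_i$ are comaximal, and $W_1\to S=\prod S_i$ is onto, with nilpotent kernel. By Lemma~\ref{lift} we get a homomorphism $\cF\to W_1$ sending $\fJ$ into this kernel. It kills $\fJ^N$ for large $N$.
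\end{proof}

The algebra $\cF$ is graded by the set $\Theta$ of vertices which a path visits. The ideal $\fJ$ is homogeneous, since it contains every path visiting two distinct vertices. Hence $W=\bigoplus_\Theta W_\Theta$. We put
\[
K=\bigoplus_{|\Theta|\ge2}W_\Theta\subseteq J,\qquad J_{ij}=e_i(J/J^2)e_j,\qquad\Omega=\bigoplus_{i\ne j}J_{ij}.
\]
Then $K$ is an $H$-stable ideal, modulo which the $e_i$ are central, and $e_iKe_i\subseteq J^2$. Grading by the number of arrows joining distinct vertices, we see that
\[
J_{ij}=S_i\otimes_L(L\otimes V)\otimes_LS_j\qquad(i\ne j).
\]
Thus $\Omega$ is the off-diagonal part of the free equivariant $S$-bimodule on $x_1,\dots,x_d$.

\subsection{The action of substitutions}\label{subst}

Put
\[
X=W\times W^d,\qquad X'=W\times K^d,\qquad\cG=S\times\End(\Omega),
\]
where $\End$ refers to equivariant bimodule maps. Write $\gamma\in X$ as $(\gamma_0,\gamma')$, with $\gamma'=(\gamma_1,\dots,\gamma_d)$. We define a $\Lambda$-linear map $\theta:X\to\cG$. The first component of $\theta(\gamma)$ is the image of $\gamma_0$ in $S$. The second is the restriction to $\Omega$ of the equivariant bimodule map
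\[
x_s\mapsto\sum_{i\ne j}e_i\gamma_se_j\bmod J^2 .
\]
Clearly $\theta(X')=\cG$.

For $\gamma\in X'$, the assignment $e_i\mapsto e_i$, $x\mapsto x+\gamma'$ defines an endomorphism of $W$, since it is the identity modulo $K$. Let $\psi_\gamma$ be this endomorphism followed by left multiplication by $1+\gamma_0$. Then $\psi_\gamma$ is $\Lambda$-linear, preserves the powers of $J$, and satisfies
\begin{equation}\label{psi}
\psi_\gamma(\pi f)=(1+\gamma_0)\,f(\pi x+\gamma')\qquad(f\in R).
\end{equation}

For $(a,m)\in\cG$, let $P(a,m)$ be the following operator on $\gr W=\bigoplus J^l/J^{l+1}$. First apply the algebra endomorphism which is the identity on $S$ and on the $J_{ii}$, and is $m$ on $\Omega$; then multiply on the left by $a$. This endomorphism exists, since the substitution $x\mapsto x+\gamma'$ induces it when $\theta(\gamma)$ has second component $m-1$. (The $J_{ii}$ are fixed because $e_iKe_i\subseteq J^2$.) So
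\begin{equation}\label{grpsi}
\gr\psi_\gamma=P(1+\theta(\gamma))\qquad(\gamma\in X').
\end{equation}
The map $P$ is multiplicative, and polynomial of degree at most $N$.

We need counterparts of $X$ and $\cG$ which do not depend on $\pi$. The free equivariant $R$-bimodule on $x_1,\dots,x_d$ is $R\otimes V\otimes R$. Put
\[
\cP=R\times(R^+)^d,\qquad\cM=R\times\End(R\otimes V\otimes R).
\]
For an equivariant $R$-bimodule $B$, we identify $B^d$ with the set of equivariant bimodule maps $R\otimes V\otimes R\to B$. So $\cM$ acts on the right on $\cP$ and on $X$, by right multiplication in the first coordinate and by composition in the others. This action preserves $X'$ and commutes with $\pi$.

There is also a natural homomorphism $\cM\to\cG$, which we omit from the notation. Since the natural map $K\to\Omega$ is an equivariant bimodule map,
\begin{equation}\label{lin}
\theta(\gamma m)=\theta(\gamma)m\qquad(\gamma\in X',\ m\in\cM).
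\end{equation}
For $a,b\in R$, let $m_{a,b}$ be the endomorphism $x_s\mapsto a\otimes x_s\otimes b$ $(1\le s\le d)$. Its action on $\Omega$ depends only on the images of $a,b$ in $S$.

Let $\partial:R\to R\otimes V\otimes R$ be the derivation with $\partial v=1\otimes v\otimes1$ for $v\in V$. Define an additive map $D:\cP\to\cM$ by $D(a,g)=(a,\ x_s\mapsto\partial g_s)$. Evaluating on monomials shows that
\begin{equation}\label{jac}
\theta(\pi p)=Dp\ \text{ in }\cG\qquad(p\in\cP).
\end{equation}

Let $\bar W=W/(J^2+\fm W)$. This is an $L$-algebra, and $\theta$ factors through $\bar W^{d+1}$.

\begin{lem}\label{gauge}
There is $\gamma^\circ\in X'$ whose image in $\bar W^{d+1}$ lies in the Zariski closure of $\pi(\cP)$, and such that $\varpi=\theta(\gamma^\circ)$ has the following property. Whenever $f\in R$ and $\pi f\in J^l$, the operator $P(\varpi)$ fixes the class of $\pi f$ in $J^l/J^{l+1}$.
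\end{lem}
\begin{proof}
The closure of $\pi(R)$ in $\bar W$ is an $H$-stable subalgebra. By Lemma~\ref{zar}(3), its image in $S$ contains the $e_i$. Applying Lemma~\ref{lift} twice, we get a complete system of orthogonal invariant idempotents $\tilde e_i\in W$, lifting the $e_i\in S$, whose images in $\bar W$ lie in this closure. Since $e_i$ is central modulo $K$, we have $\tilde e_i\equiv e_i\pmod K$. Put
\[
\gamma^\circ_0=1,\qquad\gamma^\circ_s=\sum_{i\ne j}\tilde e_ix_s\tilde e_j\in K .
\]

Let $\kappa$ be the endomorphism of $W$ given by $e_i\mapsto\tilde e_i$ and $x\mapsto x$. It is the identity modulo $K$, and hence induces the identity on $S$ and on the $J_{ii}$. On $\Omega$ it sends $e_ive_j$ to the class of $\tilde e_iv\tilde e_j$, as does $\varpi$. So $\gr\kappa=P(\varpi)$. Finally, $\kappa$ fixes $\pi(R)$ pointwise.
\end{proof}

\subsection{Layers}\label{layers}

The space $(J^l/J^{l+1})_\Theta$ is a quotient of the direct sum of the spaces
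\begin{equation}\label{path}
S_{i_0}\otimes_LJ_{i_0i_1}\otimes_L\dots\otimes_LJ_{i_{l-1}i_l},\qquad\{i_0,\dots,i_l\}=\Theta .
\end{equation}
The multiplicative monoid $\cM$ acts on it through $P$. Choosing composition series for these actions, we refine the $J$-adic filtration to a chain of $\Lambda$-submodules
\[
0=E_0\subset E_1\subset\dots\subset E_u=W,
\]
each of which is the sum of its $\Theta$-components. We call $Q=E_j/E_{j-1}$ a \textbf{layer}, and the corresponding set $\Theta$ its \textbf{vertex set}.

Let $\cB=C[\cM]$ be the monoid algebra, with basis elements $[m]$. We write $Q(\xi)$ for the action of $\xi\in\cB$ on $Q$. Put
\[
n=\dim_LQ,\qquad A=Q(\cB),\qquad Z=\text{the center of }A.
\]
By Burnside's theorem, $A$ spans $\End_LQ$. So $A$ is a prime PI-ring and $Z\subseteq L$. By the Posner--Rowen theorem, every nonzero ideal of $A$ meets $Z$ nontrivially, and $\operatorname{Frac}(Z)A$ is central simple of degree $n$ over $\operatorname{Frac}(Z)$.

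A \textbf{characteristic coefficient} of $Q$ is an elementary symmetric function of the $n^2$ eigenvalues of left multiplication by some element of $A$ on $\End_LQ$. These coefficients lie in $\operatorname{Frac}(Z)$.

\begin{lem}\label{integral}
There are characteristic coefficients $\tau_1,\dots,\tau_r$ of $Q$ such that $\cO_i$ is integral over $C[\tau_1,\dots,\tau_r]$ for every $i\in\Theta$.
\end{lem}
\begin{proof}
Restrict the action along the homomorphism $R\to\cM$ given by $b\mapsto(b,m_{1,b})$. In \eqref{path}, the element $b$ acts on $S_{i_0}$ by left multiplication, and on each $J_{ii}$ as the identity. On $J_{ij}$ with $i\ne j$, it acts through a unital $L$-algebra homomorphism $S_j\to\End_LJ_{ij}$. Every vertex of the path is either $i_0$ or the end of a step between distinct vertices.

Hence some nonzero subquotient of $Q$ is a subquotient of a tensor product of simple modules, which includes an $S_i$-module for each $i\in\Theta$. By Lemma~\ref{tensor}, each such $\cO_i$ is integral over the algebra generated by the eigenvalues of $A$, and so over the algebra generated by all characteristic coefficients. Finitely many of them suffice, since $\cO_i$ is the integral closure of an affine algebra.
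\end{proof}

\begin{defn}
The layer $Q$ is \textbf{heavy} if $\rk Z=\rk L$, and \textbf{light} otherwise.
\end{defn}

\section{The Absorption Theorem}

In this section $\pi$ is a standard representation of rank $\rho$, and $Q=E_j/E_{j-1}$ is a heavy layer. For $f\in\pi^{-1}(E_j)$, we write $\bar f$ for its class in $Q$.

\begin{thm}[Absorption Theorem]\label{absorb}
Let $\Pi$ be a finite set of standard representations of rank at most $\rho$, and let $f_1,\dots,f_s\in\ker\Pi\cap\pi^{-1}(E_j)$. Then $Q$ has a characteristic coefficient $c\ne0$ with the following property.

For any list $\tau=(\tau_1,\dots,\tau_r)$ of characteristic coefficients of $Q$, there is a recurrent map $\Phi:C[t_1,\dots,t_r]^s\to R$. Its values lie in $\ker\Pi\cap\pi^{-1}(E_j)$ and in the left T-ideal generated by the $f_i$, and
\[
\overline{\Phi(w_1,\dots,w_s)}=c\sum_iw_i(\tau)\bar f_i .
\]
\end{thm}

Let $C[\cP]$ be the free $C$-module on $\cP$. It is a right $\cB$-module. For $\nu=\sum c_i[(a_i,g_i)]\in C[\cP]$ and $f\in R$, put
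\[
\nu(f)=\sum c_i\,(1+a_i)\,f(x+g_i).
\]
This lies in the left T-ideal generated by $f$. The values of $\Phi$ will be built from such elements, in three stages. We fix an integer $\delta\ge N$ which exceeds the degree in $V$ of each $f_i$.

\subsection{First stage: admissible combinations}

For a finite module $X$ over a commutative ring, let $\Gamma(X)$ be the sum of its divided powers of degree at most $\delta$. For $\gamma\in X$, put $\langle\gamma\rangle=\sum_{e\le\delta}\gamma^{[e]}\in\Gamma(X)$. We recall from \cite{Roby} that $\Gamma(X)$ is a finite module, functorial in $X$ and compatible with base change. Every polynomial law of degree at most $\delta$ on $X$ is a linear function of $\langle\gamma\rangle$. Over an Artinian local ring with infinite residue field, the elements $\langle\gamma\rangle$ span $\Gamma(X)$, by the case of a field and Nakayama's lemma.

For a standard representation $\pi'$, with modules $X'\subseteq X$ as in \S\ref{subst}, let $\Gamma_{\pi'}$ be the cokernel of $\Gamma(X')\to\Gamma(X)$. It is a right $\cB$-module.

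\begin{lem}\label{separate}
If $\pi'$ has rank at most $\rho$, then some $\xi\in\cB$ annihilates $\Gamma_{\pi'}$ and has $Q(\xi)\ne0$.
\end{lem}
\begin{proof}
Denote the data of $\pi'$ by $\fm',L',W',K'$. Suppose the lemma is false. The kernel of $\cB\to A$ is prime, so it contains the annihilator of some composition factor $Q'$ of $\Gamma_{\pi'}/\fm'\Gamma_{\pi'}$. Thus the image $A'$ of $\cB$ in the matrix algebra of $Q'$ over $L'$ maps onto $A$.

We claim that $A'\to A$ is an isomorphism. The kernel of $C\to L'$ is contained in the kernel $\fq$ of $C\to L$. Since $\rk L'\le\rk L$, these kernels are equal, and $\trdeg L'\le\trdeg L=\trdeg Z$. Localize at $\fq$. A nonzero ideal of $A'$ contains a regular element. So if the map were not injective, standard properties of Gelfand--Kirillov dimension \cite[Chapters~3--5]{KL} would give
\[
\trdeg Z\le\GK A\le\GK A'-1\le\trdeg L'-1,
\]
which is impossible.

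It follows that $L'$ and $L$ are both algebraic closures of $\operatorname{Frac}(Z)$, and we identify them over $Z$. By the Skolem--Noether theorem, the two matrix representations of $\cM$ given by $Q$ and $Q'$ are now conjugate.

Take the idempotents $\tilde e_\cO$ of Lemma~\ref{zar}(3) for the module $S\oplus W'/\fm'W'$. The actions on $Q$ and $Q'$ of an element $(1,\sum m_{a_i,b_i})$ of $\cM$ depend polynomially on the images of the $a_i,b_i$ in $S\times W'/\fm'W'$. So the conjugacy extends to
\[
\epsilon=\Bigl(1,\ \sum_{\cO\ne\cO'}m_{\tilde e_\cO,\tilde e_{\cO'}}\Bigr).
\]
The image of $\epsilon$ in $\cG$ is $1$, so $\epsilon$ acts on $Q$ as the identity. On the other hand, the $\tilde e_\cO$ are central modulo $K'+\fm'W'$. So $\epsilon$ maps $X/\fm'X$ into the image of $X'$. It therefore kills $\Gamma_{\pi'}/\fm'\Gamma_{\pi'}$, and with it $Q'$. This is a contradiction.
\end{proof}

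Call $\nu=\sum c_i[p_i]$ \textbf{admissible} if $\sum c_i\langle\pi'p_i\rangle$ vanishes in $\Gamma_{\pi'}$ for every $\pi'\in\Pi\cup\{\pi\}$. The common annihilator of these $\Gamma_{\pi'}$ has nonzero image in $A$, by Lemma~\ref{separate} and primeness. So it contains an element $\xi_0$ with $0\ne Q(\xi_0)\in Z$. All elements of $C[\cP]\xi_0\cB$ are admissible.

Extend $D$ linearly to a map $C[\cP]\to\cB$. Define a linear map $Q^+$ on $\cB$ by $Q^+([m])=Q([1+m])$.

\begin{lem}\label{admissible}
Let $\nu$ be admissible, and let $f$ be one of the $f_i$. Then $\nu(f)\in\ker\Pi\cap\pi^{-1}(E_j)$ and $\overline{\nu(f)}=Q^+(D\nu)\bar f$. Moreover, $Q^+(D(\nu\xi))=Q^+((D\nu)\xi)$ for all $\xi\in\cB$.
\end{lem}
\begin{proof}
Fix $\pi'\in\Pi\cup\{\pi\}$. By admissibility there are $\gamma^{(l)}\in X'$ and $\lambda_l\in\Lambda$ such that
\[
\sum_i c_i\,\phi(\pi'p_i)=\sum_l\lambda_l\,\phi(\gamma^{(l)})
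\]
for every polynomial law $\phi$ on $X$ of degree at most $\delta$.

Taking $\phi(\gamma)=(1+\gamma_0)f(\pi'x+\gamma')$ and using \eqref{psi}, we get
\[
\pi'(\nu(f))=\sum_l\lambda_l\,\psi_{\gamma^{(l)}}(\pi'f).
\]
This vanishes for $\pi'\in\Pi$.

Now let $\pi'=\pi$, and take $\phi(\gamma)=P(1+\theta(\gamma))$. By \eqref{grpsi} and \eqref{jac}, the operator $\sum\lambda_l\psi_{\gamma^{(l)}}$ induces $\sum c_iP(1+Dp_i)$ on $\gr W$. So it preserves $E_j$ and $E_{j-1}$, and induces $Q^+(D\nu)$ on $Q$.

For the last assertion, with $\xi=[m]$, take $\phi(\gamma)=P(1+\theta(\gamma m))-P(1+\theta(\gamma)m)$. This vanishes on $X'$ by \eqref{lin}.
\end{proof}

\subsection{Second stage: top differences}\label{second}

For an additive group $G$, let $C[G]_k$ be the $k$-th power of the augmentation ideal of its group ring. For $k\ge1$ it is spanned by the differences
\[
\Delta(g_1,\dots,g_k)=\sum_{\Sigma\subseteq\{1,\dots,k\}}(-1)^{k-|\Sigma|}\Bigl[\sum_{l\in\Sigma}g_l\Bigr].
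\]
We apply this to the additive groups of $\cP$ and $\cM$. By distributivity, $\cB_k$ is a two-sided ideal of the monoid algebra $\cB$, and $C[\cP]_k$ is a $\cB$-submodule. Also $D(C[\cP]_k)\subseteq\cB_k$.

Since $P$ is polynomial and $P(1)\ne P(0)$ on $Q$, there is a largest $k\ge1$ with $Q(\cB_k)\ne0$. Additive translation by $1$ changes an element of $\cB_k$ by an element of $\cB_{k+1}$. So $Q^+=Q$ on $\cB_k$. Put
\[
\mathcal N=C[\cP]_k\,\xi_0\,\cB .
\]
For $\nu\in\mathcal N$ and $\xi\in\cB$, Lemma~\ref{admissible} now gives
\begin{equation}\label{mult}
Q(D(\nu\xi))=Q(D\nu)Q(\xi),\qquad\overline{(\nu\xi)(f_i)}=Q(D\nu)Q(\xi)\bar f_i .
\end{equation}

\begin{lem}\label{scalar}
There are $\nu\in\mathcal N$ and $0\ne c_0\in Z$ such that $Q(D\nu)\bar f_i=c_0\bar f_i$ for all $i$.
\end{lem}
\begin{proof}
By \eqref{mult}, $\mathfrak r=Q(D\mathcal N)$ is a right ideal of $A$. Take $\gamma^\circ$ and $\varpi$ from Lemma~\ref{gauge}. By \eqref{jac}, $\varpi$ lies in the Zariski closure of the image of $\cM$ in $\cG$. So $P(\varpi)$ induces an operator $Q(\varpi)$ on $Q$, which fixes each $\bar f_i$.

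We claim that $Q(\varpi)\in L\mathfrak r$. Extend $P\theta$ linearly to formal combinations, and consider the polynomial map
\[
(\bar W^{d+1})^k\to\End_L(\gr W),\qquad(\beta_1,\dots,\beta_k)\mapsto P\theta\bigl(\Delta(\beta_1,\dots,\beta_k)\,\xi_0\bigr).
\]
By \eqref{jac}, its values on $\pi(\cP)^k$ preserve our filtration and induce elements of $\mathfrak r$ on $Q$. So its values on the Zariski closure induce elements of $L\mathfrak r$.

In particular we may take $\beta_l=\gamma^\circ m_l$, with arbitrary $m_l\in\cM$. By \eqref{lin}, the induced operator is then
\[
Q(\varpi)\,Q(\Delta(m_1,\dots,m_k))\,Q(\xi_0).
\]
The nonzero ideal $Q(\cB_k)$ of $A$ spans $\End_LQ$, and $Q(\xi_0)$ is a nonzero scalar. The claim follows.

The right ideal $\operatorname{Frac}(Z)\mathfrak r$ of the simple algebra $\operatorname{Frac}(Z)A$ is generated by an idempotent $\eta$. The claim gives $\eta Q(\varpi)=Q(\varpi)$, so $\eta$ fixes each $\bar f_i$. Finally, $c_0\eta\in\mathfrak r$ for some nonzero $c_0\in Z$.
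\end{proof}

\subsection{Third stage: conclusion of the proof of Theorem~\ref{absorb}}\label{third}

Let $\Cp:\cB^{\otimes(2n^2+1)}\to\cB$ be the linear map given by the Capelli polynomial
\[
\sum_{\sigma}\operatorname{sgn}(\sigma)\,z_0y_{\sigma(1)}z_1\cdots y_{\sigma(n^2)}z_{n^2}.
\]
This polynomial is not an identity of $n\times n$ matrices. So the image of $Q\circ\Cp$ is a nonzero ideal of $A$, and we can choose a tensor $u$ with $0\ne c_1=Q(\Cp u)\in Z$.

Take $\nu$ and $c_0$ from Lemma~\ref{scalar}, and put $c=(c_0c_1)^{n^2}$. This is a characteristic coefficient, namely the determinant of left multiplication by $c_0c_1$. Multiplying $\nu$ on the right by a preimage of $(c_0c_1)^{n^2-1}$, we may assume that $c_1Q(D\nu)\bar f_i=c\bar f_i$ for all $i$.

Suppose $\tau_l$ is the $e$-th characteristic coefficient of $Q(b)$, where $b\in\cB$. Let $\sigma_l$ be the operator on $\cB^{\otimes(2n^2+1)}$ which multiplies $e$ of the $n^2$ alternating factors on the left by $b$, summed over all choices of these factors. Since $\dim\End_LQ=n^2$, alternation gives the Razmyslov--Schelter formula
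\[
Q(\Cp\sigma_lu')=\tau_l\,Q(\Cp u')\qquad\text{for every tensor }u'.
\]
For $\alpha\in\mathbb N^r$ put $\xi_\alpha=\Cp(\sigma_1^{\alpha_1}\cdots\sigma_r^{\alpha_r}u)$, so that $Q(\xi_\alpha)=c_1\tau^\alpha$. Define $\Phi$ by sending the monomial $t^\alpha$ in the $i$-th coordinate to $(\nu\xi_\alpha)(f_i)$. By Lemma~\ref{admissible} and \eqref{mult}, $\Phi$ has all the required properties, except possibly recurrence.

Let $\lambda$ be regular over $Y$. Using $\uparrow$, we may assume that $\lambda$ factors through an equivariant representation $R\to W_1$. Then $\cB$ acts on the finite $Y$-module $\Gamma(W_1^{d+1})$ through a finite $Y$-algebra $\cB'$, and $\lambda((\nu\xi)(f_i))$ is a $Y$-linear function of the image of $\xi$ in $\cB'$.

The formulas defining $\Cp$ and $\sigma_l$ also define $Y$-linear maps on the $(2n^2+1)$-th tensor power of $\cB'$ over $Y$. This is a finite $Y$-module, so on it each $\sigma_l$ satisfies a monic polynomial $q_l$. The $Y$-linear extension of $\lambda\Phi$ then kills $q_l(t_l)t^\alpha$ in each coordinate, because the corresponding product of operators contains the factor $q_l(\sigma_l)$. The $\sigma_l$ need not commute for this. Hence $\Phi$ is recurrent. \qed

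\section{Conclusion of the proof in the separable case}\label{concl}

\subsection{Induction on the rank}

\begin{thm}\label{closed}
Let $I_1\subseteq I_2\subseteq\cdots$ be left T-ideals of $R$, and suppose that $I_1$ contains the kernel of a representation. Then $I=\bigcup I_m$ is closed, and equals some $I_m$.
\end{thm}
\begin{proof}
Call a submodule of $I$ \emph{good} if it is closed and contained in some $I_m$. The intersection of a good submodule with a closed one is good. By Lemma~\ref{dominate}, $I\cap\ker\Pi$ is good for some finite set $\Pi$ of standard representations. We must show that $\Pi$ can be taken empty.

Suppose not. Choose $\Pi$ with its maximal rank $\rho$ as small as possible and, subject to this, with as few members of rank $\rho$ as possible. Let $\pi\in\Pi$ have rank $\rho$, with filtration $E_0\subset\dots\subset E_u=W$. Put $\Pi_0=\Pi\setminus\{\pi\}$. We construct sets $\Pi_j$, each obtained from the previous one by adding members of rank $<\rho$, such that
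\[
I\cap\ker\Pi_j\cap\pi^{-1}(E_j)\quad\text{is good.}
\]
This holds for $j=0$. For $j=u$ it contradicts the choice of $\Pi$.

Given $\Pi_{j-1}$, put
\[
I^-=I\cap\ker\Pi_{j-1}\cap\pi^{-1}(E_{j-1}),\qquad I^+=I\cap\ker\Pi_{j-1}\cap\pi^{-1}(E_j).
\]
By Lemma~\ref{dominate}, it suffices to find a representation $\pi_1$ of rank $<\rho$ such that $I^+\cap\ker\pi_1$ is good.

Let $\Theta$ be the vertex set of $Q=E_j/E_{j-1}$. Let $\pi_\Theta$ be the map from $R$ to the quotient algebra of $W$ by $\sum_{i\notin\Theta}We_iW$. Let
\[
\mu:R\to W_\Theta/(E_{j-1})_\Theta
\]
be the $\Theta$-component of $\pi$, reduced modulo $E_{j-1}$. It factors through $\pi_\Theta$. On $I^+$ it is the map $f\mapsto\bar f$, whose kernel there is $I^-$.

Take $\tau_1,\dots,\tau_r$ as in Lemma~\ref{integral}. Make $\Lambda$ an algebra over $T=C[t_1,\dots,t_r]$ by sending $t_l$ to a lift of $\tau_l$. By Lemma~\ref{finite}, $W_1=T\pi_\Theta(R)$ is finite over $T$. So $\mu$ is regular over $T$, as a map to $N_1=T\mu(R)$.

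If $Q$ is light, then $\pi_1:R\to W_1$ has rank at most $\rk C[\tau]\le\rk Z<\rho$. In this case $I^+\cap\ker\pi_1=I^-\cap\ker\pi_1$ is good.

Suppose $Q$ is heavy. Choose $f_1,\dots,f_s\in I^+$ whose classes generate the finite $T$-module $M=T\mu(I^+)$. Theorem~\ref{absorb}, applied with $\Pi_{j-1}$, provides $c$. Add $c$ to the list $\tau$, with a corresponding new variable $t_0$, and enlarge $T$, $W_1$, $N_1$ and $M$ accordingly. The $\bar f_i$ still generate $M$.

The theorem now gives a recurrent map $\Phi:T^s\to I^+$, with values in a single $I_m$, such that $\mu\Phi$ is $T$-linear with image $t_0M$. Since $\Phi(\ker\mu\Phi)\subseteq I^-$, Lemma~\ref{extend} shows that $I^-+\Phi(T^s)$ is good.

By the Artin--Rees lemma, $t_0^eN_1\cap M\subseteq t_0M$ for some $e$. Let $\pi_1$ be the representation $R\to W_1/t_0^eW_1$. Its support corresponds to primes of the domain $C[\tau]$ containing $c\neq0$, so its rank is $<\rho$. If $f\in I^+\cap\ker\pi_1$, then $\mu(f)\in t_0M$, and so $f\in I^-+\Phi(T^s)$. Therefore
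\[
I^+\cap\ker\pi_1=(I^-+\Phi(T^s))\cap\ker\pi_1,
\]
which is good.
\end{proof}

\subsection{The initial representation}

Over a field, the next lemma is a well-known consequence of the theorems of Braun and Lewin. To obtain it over $C$, we first apply Theorem~\ref{closed} over $\Z$.

\begin{lem}\label{start}
Every ideal $I$ of $R$ with $R/I$ PI contains the kernel of a representation.
\end{lem}
\begin{proof}
Since $V$ is projective, $R$ is a retract of an ordinary free algebra of finite rank. So we may assume that $R=C\otimes R_0$, where $R_0$ is the tensor ring of a free abelian group $V_0$ of finite rank.

The nilradical of an affine PI-algebra over a commutative Noetherian ring is nilpotent \cite{Br}. Also, the prime quotients of $R/I$ embed into $n\times n$ matrices over fields, for some fixed $n$. Hence $I$ contains the image of $\fn^e$ for some $e$, where $\fn$ is the kernel of the map from $R_0$ to generic $n\times n$ matrices over $\Z$. Putting $B=R_0/\fn^e$, it suffices to embed $C\otimes_\Z B$ into an algebra finite over a commutative affine $C$-algebra.

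First, $B$ is torsion free. Indeed, $G=R_0/\fn$ is a free abelian group, so
\[
0\to R_0\otimes_\Z V_0\otimes_\Z G\to R_0\otimes_\Z G\to G\to0
\]
is a free resolution of the left $R_0$-module $G$. Thus $\fn$ is a projective left ideal, and so are its powers $\fn^{l+1}\cong\fn^l\otimes_{R_0}\fn$. Hence each $\fn^l/\fn^{l+1}$ is a projective $G$-module, and is torsion free.

By Lewin's theorem (\cite{Lew}, \cite[Theorem~1.9.1]{GZ}), $\mathbb Q\otimes_\Z B$ is an algebra of generic block triangular matrices. So $B$ embeds into a ring $W_0$ which is finite over a commutative affine ring. Now apply Theorem~\ref{closed} and Lemma~\ref{closedrep} over $\Z$, with trivial Hopf algebra, to the T-ideal $\fn^e+mR_0$. For every $m\ge1$ we obtain a unital embedding of $B/mB$ into such a ring $W_m$.

The additive torsion subgroup of $C$ is a finitely generated ideal, so it has bounded exponent. It is therefore an additive direct summand of $C$, and a direct sum of cyclic groups of finitely many different orders. Let $m$ run over $0$ and these orders. The map $C\otimes_\Z B\to\prod_mC\otimes_\Z W_m$ is injective, as one checks on each summand of $C$.
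\end{proof}

\subsection{Proof of the positive assertions}

Let $I$ be a T-ideal with $R/I$ PI. By Lemma~\ref{start} and Theorem~\ref{closed}, the left T-ideals containing $I$ satisfy the ACC, and $I$ is closed. By Lemma~\ref{closedrep}, $R/I$ embeds equivariantly into an $H$-algebra $W$ which is finite over a commutative affine $C$-algebra $Y$. This proves $(1)\Rightarrow(2)$ in Theorem~\ref{main}, and the first half of Theorem~\ref{acc}. The implication $(2)\Rightarrow(3)$ is trivial.

Suppose $C$ is a field. Embed $W$ into a finite product of algebras $W\otimes_YY_\fp/\fp^nY_\fp$. Each is finite dimensional over a purely transcendental extension of $C$, so we can extend scalars to a common overfield $F$. This proves the last assertion of Theorem~\ref{main}.

An $H$-algebra on $d$ generators has the same identities as its relatively free algebra on $d$ generators. When $C$ is infinite, the latter has the same identities as its $F$-span in the above embedding. This proves the ``if'' part of Corollary~\ref{fd}.

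\section{The nonseparable case}\label{nonsep}

Suppose $H$ is not separable. Passing to a residue field, we may assume that $C=F$ is a field and that $H$ is not semisimple. We take $d=1$.

\begin{thm}\label{counter}
There is a T-ideal $I$ such that $R/I$ is PI, but the generator $x$ is not integral over the center of any $F$-algebra containing $R/I$. If $F$ has positive characteristic, there is also an infinite ascending chain of T-ideals with PI quotients.
\end{thm}

This gives $(3)\Rightarrow(1)$ in Theorem~\ref{main}, and completes the proof of Theorem~\ref{acc}. It also completes Corollary~\ref{fd}. Indeed, if $R/I$ had the identities of an $H$-algebra $W$ finite dimensional over a field $F'$, then it would embed into a direct power of $W$, which is finite over the corresponding power of $F'$.

\subsection{T-ideals from differential forms}

By the Larson--Sweedler theorem \cite[\S\S2.1--2.2]{Mo}, there is a nonzero $z\in H$, unique up to a scalar, with $zh=\varepsilon(h)z$ for all $h$. Moreover $\varepsilon(z)=0$, since $H$ is not semisimple. Uniqueness gives $Hz=Fz$.

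Put $y=zx$, and let $\fn$ be the ideal generated by $(\ker\varepsilon)x$. It is $H$-stable, and $R/\fn=F[x]$ has trivial action. So $R/\fn^4$ is PI. We identify $F[t_0,t_1,t_2,t_3]$ with a subspace $M$ of $\fn^3/\fn^4$, via
\[
t_0^{a_0}t_1^{a_1}t_2^{a_2}t_3^{a_3}\ \longleftrightarrow\ x^{a_0}yx^{a_1}yx^{a_2}yx^{a_3}.
\]
Then $H$ acts on $M$ by scalars, and $\fn M=M\fn=0$. Left and right multiplication by $x$ are multiplication by $t_0$ and by $t_3$.

Consider any substitution $x\mapsto g+w$, with $g\in F[x]$ and $w\in\fn$. It preserves $\fn$. Modulo $\fn^2$ we have $z\cdot w\equiv0$, since $z\ker\varepsilon=0$. We also have $z\cdot x^n\equiv\sum_{i+j=n-1}x^iyx^j$. So the substitution acts on $M$ by
\[
u\mapsto u\bigl(g(t_0),\dots,g(t_3)\bigr)\prod_{i=1}^3\frac{g(t_{i-1})-g(t_i)}{t_{i-1}-t_i}.
\]
Define
\[
\omega(u)=(t_0-t)(t-t_3)\,u(t_0,t,t,t_3)\,dt\ \in\ F[t_0,t_3]\otimes F[t]\,dt .
\]
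Under $\omega$, the substitution becomes the pullback
\[
g^*:\quad t_0\mapsto g(t_0),\quad t_3\mapsto g(t_3),\quad t\mapsto g(t),\quad dt\mapsto g'(t)\,dt .
\]
Consequently, \emph{every $F[t_0,t_3]$-module $B$ of such forms which is stable under all $g^*$ defines a T-ideal} $I_B\supseteq\fn^4$, with $I_B/\fn^4=\omega^{-1}(B)$.

\subsection{Characteristic 0}

Let $B$ consist of the forms whose integral from $t_0$ to $t_3$ is zero. It is stable by the change of variables formula. Put $\iota(u)=\int_{t_0}^{t_3}\omega(u)$. Then $\iota$ is $F[t_0,t_3]$-linear, and $\iota(1)=(t_3-t_0)^3/6\ne0$.

Suppose that $R/I_B$ lies in an algebra $W$ with center $Y$, and that $\chi(x)=0$ for a monic polynomial $\chi$ over $Y$. Extend $\iota$ and the map $M\to W$ linearly to $Y\otimes M$. The second map kills both $\ker\iota$ and $\chi(t_1)(Y\otimes M)$. Let $\mathfrak b$ be the image under $\iota$ of $\chi(t_1)(Y\otimes M)$. It is an ideal of $Y[t_0,t_3]$.

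We claim that every prime containing $\mathfrak b$ contains $t_0-t_3$. Otherwise, there are elements $a\ne b$ of a field of characteristic~0 such that $\int_a^b$ vanishes on a nonzero ideal of the polynomial ring in $t$. The sequence $(b^n-a^n)/n$ then satisfies a linear recurrence, so its generating series in $s$ is rational. But the derivative of this series is
\[
\frac b{1-bs}-\frac a{1-as},
\]
which has a simple pole. The derivative of a rational function cannot have one.

Hence $(t_0-t_3)^e\in\mathfrak b$ for some $e$, and so $\iota((t_0-t_3)^e)\in\mathfrak b$. Thus the element $(t_0-t_3)^e$ of $M$ lies in $\ker\iota+\chi(t_1)(Y\otimes M)$, and vanishes in $W$. But it is nonzero in $R/I_B$, since its image under $\iota$ is nonzero. This is the desired contradiction.

\subsection{Characteristic $p$}

For $a\ge1$, let $B_a$ be the span of the forms $t^{n-1}dt$ with $p^a\nmid n$. These are the kernels of the powers of the Cartier operator. The chain they form is akin to the infinitely based T-spaces of Shchigolev \cite{Shch}.

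To check stability, let $g$ have indeterminate coefficients over $\Z$, and write $g^{n-1}dg=\sum c_mt^{m-1}dt$. Then $nc_m$ is $m$ times the coefficient of $t^m$ in $g^n$. So $p\mid c_m$ whenever $p^a\mid m$ and $p^a\nmid n$. Thus each $B_a$ is stable under all $g^*$. We also have
\begin{equation}\label{three}
\omega(t_1^n)=\bigl(-t_0t_3\,t^n+(t_0+t_3)\,t^{n+1}-t^{n+2}\bigr)dt .
\end{equation}
For $p^a>2$ and $n=p^a-1$, this lies in $F[t_0,t_3]\otimes B_{a+1}$ but not in $F[t_0,t_3]\otimes B_a$. So these modules define an infinite ascending chain of T-ideals.

Finally, let
\[
B=\sum_{a\ge1}(t_0-t_3)^aF[t_0,t_3]\otimes B_a ,
\]
which is again stable. Suppose that $x$ satisfies a monic polynomial of degree $r$ over the center of an algebra containing $R/I_B$. Choose $a$ with $p^a>r+2$. By \eqref{three}, the elements $(t_0-t_3)^at_1^n$ vanish in $R/I_B$ for $0\le n<r$. By integrality they then vanish for all $n$.

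For $n=p^a-1$, however, the corresponding form has coefficient $-t_0t_3(t_0-t_3)^a$ at $t^{p^a-1}dt$. Membership in $B$ would require this to be divisible by $(t_0-t_3)^{a+1}$. This contradiction concludes the proof of Theorem~\ref{counter}. \qed

\section{Appendix: Algebras with involution}

By Theorem~\ref{main}, representability fails for automorphisms of order 2 in characteristic~2. Anti-automorphisms behave better. The following theorem was proved by Sviridova \cite{Sv2} over fields of characteristic~0; see also the outline in \cite[Appendix]{BRV3}.

\begin{thm}
Over any commutative Noetherian ring $C$, every relatively free affine PI-algebra with a $C$-linear involution embeds, together with its involution, into an algebra with involution which is finite over a commutative affine $C$-algebra. It also satisfies the ACC on left T-ideals.
\end{thm}
\begin{proof}
Let $V$ have basis $x_s,x_s^*$ $(1\le s\le d)$. In \S\S\ref{prelim}--\ref{concl}, read ``commuting with $*$'' for ``equivariant'', ``$*$-stable'' for ``$H$-stable'', and ``symmetric'' for ``invariant''. An equivariant bimodule now carries an involution satisfying $(aub)^*=b^*u^*a^*$, and $R\otimes V\otimes R$ is again free on $x_1,\dots,x_d$. The Hopf structure was used in four further places.

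\emph{The construction $\uparrow$.} Take $W\up=W\times W^{\rm op}$ with the exchange involution, and $\pi\up(f)=(\pi(f),\pi(f^*))$.

\emph{Lemma~\ref{orbit}.} Now $U\up$ is the sum of $U$ and its dual, on which $f$ acts by the transpose of $f^*$. Both summands are simple and have the same ring of eigenvalues.

\emph{Lemma~\ref{lift}.} If $a$ lifts a symmetric idempotent, then so does the symmetric element $aa^*$. A suitable integer polynomial in $aa^*$ without constant term is a symmetric idempotent lift $\tilde e$. Continue in $(1-\tilde e)B(1-\tilde e)$.

\emph{Lemma~\ref{integral}.} Use the two commuting monoid homomorphisms $b\mapsto(b,m_{1,b})$ and $b\mapsto(1,m_{b^*,1})$. For $i\ne j$, split $J_{ij}$ into the summands generated by the $x_s$ and by the $x_s^*$. On the first summand, the two homomorphisms act through $S_j$ and $S_i$ respectively. On the second, they act through $S_i$ and $S_j$. Some nonzero subquotient of $Q$ under $R\times R$ occurs in a space \eqref{path} with one summand chosen at each step. Lemma~\ref{tensor}, applied to each homomorphism in turn, then accounts for all vertices of $\Theta$.

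The rest of the proof is unchanged.
\end{proof}

\end{document}
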